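\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{float}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Hardy potentials and gradient-dependent absorption]{Radial solutions with Hardy potentials and gradient-dependent absorption: a short proof of existence and refined asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of a theorem of C\^irstea and F\u arc\u a\c seanu on the positive radial solutions of
\begin{equation*}
\Delta u+(2-N-2\rho)\,\frac{x\cdot\nabla u}{|x|^2}+\frac{\lambda}{|x|^2}\,u=|x|^\theta u^q|\nabla u|^m\quad\mbox{in } B_R(0)\setminus\{0\}
\end{equation*}
that have a finite positive limit at zero. Here $\lambda,m>0$, $q\geq 0$, $m+q>1$ and $\sigma:=(m-2-\theta)/m>0$. The key fact is that each such solution is a $C^\infty$ function of $|x|^\sigma$ up to the origin, so that its refined asymptotics is a Taylor expansion. One contraction produces both the increasing and the decreasing solutions, and one linear first order equation gives the exponentially small corrections. We also obtain expansions to all orders and the local uniqueness of the decreasing solution. The same lemmas yield the companion theorem on logarithmic blow-up for $\sigma=0$.
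\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

A basic problem for a nonlinear elliptic equation is to describe its solutions near an isolated singularity; see V\'eron \cite{Ver} for an account of the subject. When both a singular potential and a gradient term are present, these two may balance each other, and the Laplacian is then felt only in the corrections to the leading behaviour.

In this paper, we study this situation for the positive radial solutions $u=u(r)$, $r=|x|$, of class $C^2$ of
\begin{equation}\label{eq1}
\Delta u+(2-N-2\rho)\,\frac{x\cdot\nabla u}{|x|^2}+\frac{\lambda}{|x|^2}\,u=|x|^\theta u^q|\nabla u|^m\quad\mbox{in } B_R(0)\setminus\{0\}\subset\mathbb R^N.
\end{equation}
Our standing hypotheses are
\begin{equation}\label{cond}
N\geq 2,\quad \rho,\theta\in\mathbb R,\quad \lambda>0,\quad m>0,\quad q\geq 0\quad\mbox{and}\quad \kappa:=m+q-1>0,
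\end{equation}
and we write $\Theta:=(\theta+2-m)/\kappa$.

For $\rho=(2-N)/2$, the equation without gradient factor ($m=0$) was treated in \cite{Cmem,CF21}, and the case $\lambda=\theta=0$, $m\in(0,2)$ in \cite{CC}. The general equation, with $\lambda\in\mathbb R$, was taken up by C\^irstea and F\u arc\u a\c seanu \cite{CF}. They single out two profiles that arise from the balance described above. Our purpose is to give a simpler proof of their leading result \cite[Theorem 1.1]{CF}, on the bounded profile. Their result on the second profile, \cite[Theorem 1.2]{CF}, then follows with little extra work. We use no statement from \cite{CF}, and we do not consider the other profiles studied there.

\subsection{The two profiles generated by the Hardy potential and the absorption}

Table~\ref{tab} lists the profiles, each with the variable in which we study it.

\begin{table}[H]
\centering
\caption{The two profiles near zero}\label{tab}
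\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|l|l|l|l|}
\hline
Range & Profile & Variable (up to a factor) & Result\\ \hline
$\Theta<0$ & $u(r)\to\gamma\in(0,\infty)$ & $r^{-\kappa\Theta/m}$ & Theorem~\ref{th1}\\ \hline
$\Theta=0$ & $u(r)\sim E_0(r):=[\lambda(\kappa/m)^m]^{1/\kappa}[\log(1/r)]^{m/\kappa}$ & $u^{-\kappa/m}$ & Theorem~\ref{th2}\\ \hline
\end{tabular}
\end{table}

For $\Theta<0$ and $\gamma\in(0,\infty)$, put
$$
\sigma:=-\frac{\kappa\Theta}{m}>0\quad\mbox{and}\quad c:=\frac{\lambda^{1/m}}{\sigma\gamma^{\kappa/m}}.
$$
A solution can approach $\gamma$ in two ways:
\begin{equation}\tag{$P_\pm$}
u(r)=\gamma\pm\gamma c\,r^\sigma(1+o(1))\quad\mbox{as } r\to0^+.
\end{equation}
The subsequent terms involve the following constants, in the notation of \cite{CF}:
\begin{equation}\label{const}
\begin{aligned}
&d_1=\sigma(\sigma-2\rho)+\lambda(1-q), && d_2=(2-m)d_1-2\lambda mq+(3\sigma-2\rho)\sigma,\\
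&\mathfrak b_1=c^2\,\frac{d_1}{2\lambda m}, && \mathfrak b_2=c^3\,\frac{d_1d_2+\lambda^2mq(1-q)}{6\lambda^2m^2}.
\end{aligned}
\end{equation}

\begin{theorem}[Bounded profile, $\Theta<0<\lambda$]\label{th1}
Assume \eqref{cond} and $\Theta<0$. Fix $\gamma\in(0,\infty)$.
\begin{itemize}
\item[(I)] If $R>0$ and $u$ is a positive radial solution of \eqref{eq1} with $\lim_{r\to0^+}u(r)=\gamma$, then one of $(P_+)$ and $(P_-)$ holds. With the corresponding sign, we have the following.
\begin{itemize}
\item[(a)] The solution is a $C^\infty$ function of $r^\sigma$ up to $r=0$ and
\begin{equation}\label{power}
u(r)=\gamma\left(1\pm c\,r^\sigma+\mathfrak b_1r^{2\sigma}\pm\mathfrak b_2r^{3\sigma}+O(r^{4\sigma})\right)\quad\mbox{as } r\to0^+.
\end{equation}
\item[(b)] Suppose that $\mathfrak b_1=\mathfrak b_2=0$ or, equivalently, $d_1=0$ and $q\in\{0,1\}$. Then either $u(r)=\gamma(1\pm c\,r^\sigma)$ for all small $r>0$, or else $(P_+)$ holds and, for some $C\neq0$, as $r\to0^+$,
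\end{itemize}
\begin{equation}\label{expo}
u(r)=\left\{\begin{aligned}
&\gamma+\frac{\lambda^{\frac1m}}{\sigma}r^\sigma+Cr^{2\sigma+\frac{\lambda m}{\sigma}}\exp\Big(-\frac{m\gamma\lambda^{1-\frac1m}}{\sigma}r^{-\sigma}\Big)(1+o(1))&&\mbox{if } q=1,\\
&\gamma+\frac{(\lambda\gamma)^{\frac1m}}{\sigma}r^\sigma+Cr^{2\rho+\sigma}\exp\Big(-\frac m\sigma(\lambda\gamma)^{\frac{m-1}{m}}r^{-\sigma}\Big)(1+o(1))&&\mbox{if } q=0.
\end{aligned}\right.
\end{equation}
\item[(II)] For all small $R>0$, equation \eqref{eq1} admits a positive radial solution with $(P_-)$ and infinitely many with $(P_+)$. Any two positive radial solutions with $(P_-)$ agree near zero.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{CF} with three additions: the smoothness in $r^\sigma$, the remainder $O(r^{4\sigma})$ and the uniqueness in (II). The next result is \cite[Theorem 1.2]{CF}.

\begin{theorem}[Logarithmic profile, $\Theta=0<\lambda$]\label{th2}
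Assume \eqref{cond} and $\Theta=0$. Fix any $R>0$. Then infinitely many positive radial solutions of \eqref{eq1} satisfy $u(r)\sim E_0(r)$ as $r\to0^+$. For each such solution, the following holds, where $s=\log(1/r)$.

$\bullet$ For $\rho=0$ and $q=1$, we have $u(r)=\lambda^{1/m}\log(R/r)+C$ on $(0,R)$, with a constant $C\geq0$.

$\bullet$ For $\rho\neq0$, we have
\begin{equation}\label{log1}
\frac{u(r)}{E_0(r)}=1+\frac{2\rho m}{\lambda\kappa^2}\,\frac{\log s}{s}\,(1+o(1))\quad\mbox{as } r\to0^+.
\end{equation}

$\bullet$ For $\rho=0$ and $q\neq1$, we have, with a constant $C\in\mathbb R$,
\begin{equation}\label{log2}
\frac{u(r)}{E_0(r)}=1+\frac Cs+\left(\frac{m}{\lambda\kappa^3}-\frac{C^2}{2m}+o(1)\right)\frac{q-1}{s^2}\quad\mbox{as } r\to0^+.
\end{equation}
\end{theorem}

\begin{rem}
In \cite{CF}, the expansion \eqref{power} is stated for $(\mathfrak b_1,\mathfrak b_2)\neq(0,0)$ and ends with $\pm\mathfrak b_2r^{3\sigma}(1+o(1))$. If $\mathfrak b_2=0\neq\mathfrak b_1$, this term has to be read as $o(r^{3\sigma})$. Indeed, the solutions with $(P_+)$ constructed below have $u,u'>0$. By uniqueness for the Cauchy problem, no two of them agree near zero, so the remainder cannot vanish identically for all of them. We write the remainder in \eqref{log2} additively too, since the coefficient there may also be zero.
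\end{rem}

\subsection{Discussion of the proofs}
We comment on (1) the earlier proof, (2) our strategy and (3) the origin of the tools.

\vspace{0.2cm}
{\em 1. The earlier proof.} The only previous proof known to us is in \cite[Section 2]{CF}. It passes through three changes of variables, each depending on the unknown solution. Four auxiliary functions are shown to be eventually monotone by examining their second derivatives at critical points, with further cases whenever a leading coefficient vanishes. Existence is obtained from the stable manifold theorem and a rescaling, and the two lines of \eqref{expo} are proved separately.

\vspace{0.2cm}
{\em 2. Strategy.} We make one explicit substitution, $u=\gamma v(t)$ with $t=\pm c\,r^\sigma$. The behaviours $(P_+)$ and $(P_-)$ become the two sides $t>0$ and $t<0$ of a single singular initial value problem
$$
at^2v''+btv'+v=v^q(v')^m,\qquad v(0)=v'(0)=1.
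$$
Each higher derivative of $v$ satisfies a linear first order equation, so it has a limit at zero by L'H\^opital's rule. The constants $\mathfrak b_1$ and $\mathfrak b_2$ are then found by comparing Taylor coefficients, and it is irrelevant whether any of them vanishes. The contrast between $(P_+)$ and $(P_-)$ comes from the function $e^{-m/(at)}$, which is flat as $t\to0^+$ and unbounded as $t\to0^-$.

\vspace{0.2cm}
{\em 3. Origin of the tools.} The profiles and all the constants above are due to \cite{CF}, and our techniques are classical. Ruling out oscillation by the sign of a derivative at crossing points goes back at least to Hardy \cite{Har}, and is used throughout \cite{CF}. The integral equation in Lemma~\ref{exist} is that of the Lyapunov--Perron method \cite{Per30}. The limit argument in Lemma~\ref{smooth} is a standard device from the asymptotic theory of linear equations (cf.\ \cite{Per13,Bel}). Uniqueness on one side and exponentially close solutions on the other is the familiar picture for centre manifolds of a saddle-node; see \cite{Kri} and its references for the analytic theory. Our contribution is the reduction that lets these tools apply directly. Apart from calculus and basic facts on regular ODEs, we use only Banach's fixed point theorem.

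\vspace{0.2cm}
\noindent{\bf Structure of the paper.} Section~\ref{sec2} contains the whole proof of Theorem~\ref{th1}. In Section~\ref{sec3}, we deduce Theorem~\ref{th2} from the same lemmas.

\section{The bounded profile for $\Theta<0<\lambda$ (Proof of Theorem~\ref{th1})}\label{sec2}

Assume \eqref{cond} and $\Theta<0$, and fix $\gamma>0$. For radial functions, \eqref{eq1} multiplied by $r^2$ reads
\begin{equation}\label{rad}
r(ru')'-2\rho\,ru'+\lambda u=r^{\kappa\Theta}u^q|ru'|^m.
\end{equation}
Set $u(r)=\gamma v(t)$ with $t=\pm c\,r^\sigma$. We have $r\,\frac{d}{dr}=\sigma t\,\frac{d}{dt}$, $\kappa\Theta=-\sigma m$ and $\gamma^\kappa(\sigma c)^m=\lambda$. Hence, for either sign, \eqref{rad} is equivalent to
\begin{equation}\label{veq}
at^2v''+btv'+v=v^q|v'|^m,\quad\mbox{where } a:=\frac{\sigma^2}{\lambda}>0,\quad b:=\frac{\sigma(\sigma-2\rho)}{\lambda}.
\end{equation}

\begin{lemma}\label{slope}
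If $v>0$ solves \eqref{veq} for small $t>0$ and $v(0^+)=1$, then $v'(0^+)$ exists and equals $1$ or $-1$.
\end{lemma}

\begin{proof}
Let $\ell\in\mathbb R\setminus\{\pm1\}$. By \eqref{veq}, at every sufficiently small $t$ with $v'(t)=\ell$, the number $v''(t)$ has the sign of $|\ell|^m-1\neq0$. Thus $v'$ takes the value $\ell$ at most once near zero. So no such $\ell$ lies strictly between $\liminf v'$ and $\limsup v'$, and $v'$ has a limit $L\in[-\infty,\infty]$. Then
$$
t\,\big(atv'+(b-a)v\big)'=v^q|v'|^m-v\to|L|^m-1\quad\mbox{as } t\to0^+.
$$
Suppose that $|L|\neq1$. Since $1/t$ is not integrable at zero and $v$ is bounded, $tv'$ tends to $\infty$ or to $-\infty$. A second integration shows that $v$ is unbounded, which is a contradiction.
\end{proof}

For $v,v'>0$, equation \eqref{veq} has the form
\begin{equation}\label{gen}
|t|^nv''=F(t,v,v'),\quad\mbox{with } F(0,1,1)=0\ \mbox{ and }\ \mu:=F_p(0,1,1)>0,
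\end{equation}
where $n\geq2$ is an integer and $F=F(t,v,p)$ is $C^\infty$ near $(0,1,1)$. Indeed, take $n=2$ and $F=(v^qp^m-v-btp)/a$, so that $\mu=m/a$. The next two lemmas hold for every equation of the form \eqref{gen}. We call a solution on $[-h,0)$ or on $(0,h]$ {\em admissible} if $(v,v')\to(1,1)$ as $t\to0$.

Both lemmas use an integrating factor. Let $A$ be continuous on one side of zero, with $A(t)\to\mu$ as $t\to0$, and let $W>0$ solve $|t|^nW'=-AW$. Near zero, $(\log W)'\leq-\mu/(2t^2)$. Thus $W'<0$ there, and
\begin{equation}\label{weight}
W(t)\to\infty\ \mbox{ as } t\to0^+,\qquad W(t)=O\big(e^{-\mu/(2|t|)}\big)\ \mbox{ as } t\to0^-.
\end{equation}

\begin{lemma}[Existence]\label{exist}
For all small $h>0$, equation \eqref{gen} has an admissible solution on $[-h,0)$ and infinitely many on $(0,h]$, all with $v,v'\geq1/2$. Any two admissible solutions on the side $t<0$ agree near zero.
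\end{lemma}

\begin{proof}
Let $G:=p-F/\mu$, so that $G=1$ and $G_p=0$ at $(0,1,1)$. Choose $\eta\in(0,1/2)$ and $M\geq1$ such that $|G_p|\leq1/4$ and $|G_t|,|G_v|\leq M$ whenever $|t|,|v-1|,|p-1|\leq\eta$. Let $0<h\leq\eta/(4M)$, and let $I$ be $[-h,0)$ or $(0,h]$. The set $X$ of continuous functions $p:I\to[1-\eta,1+\eta]$ is complete for the supremum norm. For $p\in X$, put
$$
v[p](t):=1+\int_0^tp(\tau)\,d\tau\quad\mbox{and}\quad g[p](t):=G\big(t,v[p](t),p(t)\big).
$$
As $|v[p](t)-1|\leq2|t|\leq\eta$, the mean value theorem gives, for $p,\tilde p\in X$,
\begin{equation}\label{est}
|g[p](t)-1|\leq3M|t|+\tfrac14|p(t)-1|\leq\eta,\qquad \|g[p]-g[\tilde p]\|_\infty\leq\tfrac12\|p-\tilde p\|_\infty.
\end{equation}
Take $W$ as above with $A\equiv\mu$. Then $v[p]$ solves \eqref{gen} if and only if $(Wp)'=W'g[p]$. Accordingly, we fix $\xi\in[1-\eta,1+\eta]$ and define
$$
(Tp)(t):=\frac{1}{W(t)}\int_t^0g[p]\,|W'|\,d\tau\quad(t<0),\qquad
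(Tp)(t):=\frac{1}{W(t)}\Big(\xi W(h)+\int_t^hg[p]\,|W'|\,d\tau\Big)\quad(t>0).
$$
Since $W'<0$ and $W(0^-)=0$, the weights in each formula have total mass one. So $(Tp)(t)$ is an average of values of $g[p]$, together with $\xi$ when $t>0$. By \eqref{est}, $T$ is a contraction of $X$ into itself. Its fixed point $p$ gives a solution $v[p]$ of \eqref{gen}.

As $t\to0$, the weights concentrate at zero (for $t>0$, because $W(0^+)=\infty$). Hence \eqref{est} yields
$$
\limsup_{t\to0}|p-1|\leq\limsup_{t\to0}|g[p]-1|\leq\tfrac14\limsup_{t\to0}|p-1|,
$$
and $v[p]$ is admissible. On $(0,h]$ we have $p(h)=\xi$, so different values of $\xi$ give different solutions.

Finally, let $v$ be admissible on the side $t<0$. Then $p=v'$ belongs to $X$ for small $h$, and integrating $(Wp)'=W'g[p]$ over $(t,0)$ gives $p=Tp$. This proves the uniqueness.
\end{proof}

\begin{lemma}[Smoothness]\label{smooth}
Every admissible solution of \eqref{gen} is $C^\infty$ near zero, up to and including $t=0$.
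\end{lemma}

\begin{proof}
Write $\varphi(t)=|t|^n$, which is a polynomial on the side under consideration. By \eqref{gen}, $v$ is $C^\infty$ for small $t\neq0$. We show by induction on $j\geq1$ that
$$
v,v',\dots,v^{(j)}\ \mbox{have finite limits at zero, and } \varphi\,v^{(j+1)}\ \mbox{is bounded near zero}.
$$
For $j=1$, this follows from admissibility and \eqref{gen}. Assume it for some $j$. Differentiating \eqref{gen} $j$ times, we find that $w=v^{(j+1)}$ satisfies
$$
\varphi\,w'=Aw-B,\quad\mbox{where } A:=F_p(t,v,v')-j\varphi',
$$
and $B$ is a polynomial in $t,v',\dots,v^{(j)}$ and the partial derivatives of $F$ at $(t,v,v')$. So $B$ has a finite limit $B_0$ at zero, and $A\to\mu$ because $n\geq2$. With the integrating factor $W$ associated to this $A$, we get
$$
\frac{(Ww)'}{W'}=\frac BA\to\frac{B_0}{\mu}\quad\mbox{as } t\to0.
$$
On the side $t>0$, we have $W\to\infty$. On the side $t<0$, both $W$ and $Ww$ tend to zero, by \eqref{weight} and $w=O(|t|^{-n})$. In both cases, L'H\^opital's rule gives $w=Ww/W\to B_0/\mu$. Then $\varphi\,w'=Aw-B$ is bounded, which completes the induction.
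\end{proof}

We now return to \eqref{veq}. Note that $\delta:=1-q+b=d_1/\lambda$.

\begin{lemma}[Refined asymptotics]\label{refined}
Let $v$ be an admissible solution of \eqref{veq}.
\begin{itemize}
\item[(a)] As $t\to0$, we have $v=1+t+v_2t^2+v_3t^3+O(t^4)$, where $c^2v_2=\mathfrak b_1$ and $c^3v_3=\mathfrak b_2$.
\item[(b)] Let $\delta=0$ and $q\in\{0,1\}$, and put $\nu:=(mq-b)/a$. Then either $v=1+t$ near zero, or $v$ is defined on the side $t>0$ and $v-1-t\sim Kt^{\nu+2}e^{-\mu/t}$ as $t\to0^+$ for some $K\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{smooth}, $v$ has a Taylor expansion $1+t+v_2t^2+v_3t^3+O(t^4)$, which may be differentiated termwise. Dividing \eqref{veq} by $v^q$, we have
\begin{equation}\label{div}
(v')^m=v^{-q}(v+btv')+at^2v^{-q}v''.
\end{equation}
The coefficients of $t$ and $t^2$ in \eqref{div} give
$$
2mv_2=\delta,\qquad 3mv_3+2m(m-1)v_2^2=(\delta+b+2a)v_2-\tfrac12q(1-q)-qb.
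$$
Multiply the second identity by $2m$, and use $b=\delta-(1-q)$ in its last term, to obtain
$$
6m^2v_3=\delta\left[(2-m)\delta-2mq+b+2a\right]+mq(1-q).
$$
As $b+2a=(3\sigma-2\rho)\sigma/\lambda$, the bracket equals $d_2/\lambda$. In view of \eqref{const}, this proves (a).

(b) Here $b=q-1$. The term $v^{-q}(v+btv')$ in \eqref{div} equals $1$ if $q=1$, and $v-tv'$ if $q=0$. In both cases, its derivative is $btv''$. Differentiating \eqref{div}, we see that $z:=t^2v^{-q}v''$ satisfies $az'=(m(v')^{m-1}-bt)\,v''$. Since $v_2=0$, we have $v=1+t+O(t^2)$ and $v'=1+O(t^2)$. Therefore,
$$
z'=\frac{v^q\left(m(v')^{m-1}-bt\right)}{at^2}\,z=\Big(\frac{\mu}{t^2}+\frac\nu t+O(1)\Big)z.
$$
By integrating this linear equation, we find that either $z\equiv0$ near zero, or $z\sim K_0|t|^\nu e^{-\mu/t}$ with $K_0\neq0$. In the first case, $v=1+t$ near zero. The second case cannot occur on the side $t<0$, because $z\to0$. On the side $t>0$, it gives $v''\sim K_0t^{\nu-2}e^{-\mu/t}$. For every real $\alpha$, we have $(t^\alpha e^{-\mu/t})'\sim\mu t^{\alpha-2}e^{-\mu/t}$. Two applications of L'H\^opital's rule now prove (b), with $K=K_0/\mu^2$.
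\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
(I) By Lemma~\ref{slope}, exactly one choice of sign in $t=\pm c\,r^\sigma$ makes $v=u/\gamma$ an admissible solution of \eqref{veq}. With that sign, $u$ satisfies $(P_\pm)$. Part (a) follows from Lemmas~\ref{smooth} and \ref{refined}(a). Part (b) is Lemma~\ref{refined}(b) written in the variable $r$, since for $t=c\,r^\sigma$,
$$
\frac\mu t=\frac m\sigma\,\lambda^{1-\frac1m}\gamma^{\frac\kappa m}r^{-\sigma}\quad\mbox{and}\quad\sigma(\nu+2)=\sigma+2\rho+\frac{\lambda mq}{\sigma}.
$$
To get \eqref{expo}, note that $\kappa=m-1$ if $q=0$, whereas $\kappa=m$ and $2\rho=\sigma$ if $q=1$ and $d_1=0$.

(II) Let $R=(h/c)^{1/\sigma}$ and take $u(r)=\gamma v(\pm c\,r^\sigma)$, with $v$ from Lemma~\ref{exist}. By the proof of (I), every solution with $(P_-)$ corresponds to an admissible solution on the side $t<0$. So the same lemma gives the uniqueness.
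\end{proof}

\section{The logarithmic profile for $\Theta=0<\lambda$ (Proof of Theorem~\ref{th2})}\label{sec3}

Assume \eqref{cond} and $\Theta=0$. Let $k:=m/\kappa$, so that $k-1=(1-q)/\kappa$. We write
$$
u(r)=(\lambda k^{-m})^{1/\kappa}\,y(s)^k\quad\mbox{with } s=\log(1/r),
$$
and use dots for derivatives in $s$. Then $u/E_0=(y/s)^k$, so $u\sim E_0$ means that $y/s\to1$ as $s\to\infty$. After division by $u$, equation \eqref{rad} becomes
\begin{equation}\label{yeq}
k\,\frac{\ddot y}{y}=\lambda\left(|\dot y|^m-1\right)-2\rho k\,\frac{\dot y}{y}-k(k-1)\frac{\dot y^2}{y^2}.
\end{equation}
Where $\dot y>0$, we may regard $p=\dot y$ as a function of $t=-1/y<0$. Then $\ddot y/y=|t|^3pp'$, and \eqref{yeq} is equivalent to
\begin{equation}\label{peq}
|t|^3p'=\frac{\lambda(p^m-1)}{kp}+2\rho t-(k-1)t^2p.
\end{equation}
For $v=1+\int_0^tp$, this is an equation of the form \eqref{gen}, with $n=3$ and $\mu=\lambda\kappa$.

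\begin{proof}[Proof of Theorem~\ref{th2}]
Lemma~\ref{exist} gives a solution $p\geq1/2$ of \eqref{peq} on $[-h,0)$ with $p(0^-)=1$. The solution of $\dot y=p(-1/y)$, $y(0)=1/h$, is defined and strictly increasing on $[0,\infty)$. It satisfies \eqref{yeq} and $y/s\to1$. Its translates $y(s+\tau)$ with $\tau\geq\log R$ yield infinitely many solutions of \eqref{eq1} with $u\sim E_0$.

Now let $y>0$ be any solution of \eqref{yeq} on $(-\log R,\infty)$ with $y/s\to1$. If $|\ell|\neq1$, then $\ddot y$ has the sign of $|\ell|^m-1$ at every large $s$ where $\dot y=\ell$. As in Lemma~\ref{slope}, it follows that $\dot y$ has a limit, which must be $1$. So $p$ is defined for small $t<0$, with $p(0^-)=1$. By Lemma~\ref{smooth}, it is smooth up to zero. Comparing Taylor coefficients in \eqref{peq}, whose left-hand side is $O(|t|^3)$, we obtain
\begin{equation}\label{ydot}
\dot y=1+\frac{2\rho}{\lambda\kappa\,y}+O(y^{-2})\qquad\mbox{and, if } \rho=0,\qquad \dot y=1+\frac{k-1}{\lambda\kappa\,y^2}+O(y^{-3}).
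\end{equation}

$\bullet$ Let $\rho=0$ and $q=1$. Then $k=1$ and $p\equiv1$ solves \eqref{peq}. By the uniqueness in Lemma~\ref{exist}, $\dot y=1$ for large $s$. The function $w=\dot y$ solves $\dot w=\lambda y(s)(|w|^m-1)$, whose right-hand side is locally Lipschitz in $w$ near $w=1$. Hence $\dot y\equiv1$ on $(-\log R,\infty)$. Thus $u=\lambda^{1/m}\log(R/r)+C$ on $(0,R)$, and $C\geq0$ because $u>0$.

$\bullet$ Let $\rho\neq0$. Since $y\sim s$, integration of \eqref{ydot} gives $y=s+\frac{2\rho}{\lambda\kappa}(1+o(1))\log s$. As $u/E_0=(y/s)^k$, this proves \eqref{log1}.

$\bullet$ Let $\rho=0$ and $q\neq1$. Now \eqref{ydot} gives $y=s+s_0-\frac{k-1}{\lambda\kappa s}+o(1/s)$ for some $s_0\in\mathbb R$. Hence
$$
\Big(\frac ys\Big)^k=1+\frac{ks_0}{s}+k(k-1)\Big(\frac{s_0^2}{2}-\frac{1}{\lambda\kappa}\Big)\frac{1}{s^2}+o(s^{-2}),
$$
which is \eqref{log2} with $C=ks_0$.
\end{proof}

\end{document}
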